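\documentclass[12pt]{article}
\title{Bands, concurrent lines and the chamber basis of local system cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Example}[Def]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bch}{\mathsf{bch}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\ii}{\sqrt{-1}\,}

\begin{document}
\maketitle

\begin{abstract}
Yoshinaga proved that the bounded chambers of an indecomposable real line
arrangement give a basis of the cohomology of a rank one local system
exactly when the monodromy is nontrivial around every dense edge at
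infinity. We give a short proof which uses no minimal complex and computes
no boundary map. After the bounded chambers are removed, the complexified
complement splits into homotopy circles and one piece with the homotopy
type of the complement of concurrent lines. The theorem is then read off
from two exact sequences.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This note gives a direct proof of the main theorem of \cite{yos-basis}.
We set up the problem in \S\ref{subsec:loc} and describe the existing
approaches in \S\ref{subsec:earlier}. Our argument is outlined in
\S\ref{subsec:plan}.

\subsection{Local systems and bounded chambers}
\label{subsec:loc}

Let $\A=\{H_1,\dots,H_n\}$ be an essential arrangement of affine
hyperplanes in $\bbR^\ell$. Write $H_j=\{\alpha_j=0\}$, where $\alpha_j$
is a real affine form with linear part $a_j$. Since
$\alpha_j(x+\ii y)=\alpha_j(x)+\ii a_j(y)$, the complexified complement is
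$$
\M=\{x+\ii y\in\bbC^\ell\mid
\alpha_j(x)\neq0\mbox{ for all $j$ with }a_j(y)=0\}.
$$
A complex rank one local system $\calL$ on $\M$ is given by numbers
$q_1,\dots,q_n\in\bbC^*$. Its monodromy along a loop is
$\prod_j q_j^{w_j}$, where $w_j$ is the winding number of $\alpha_j$ along
the loop. We put $q_\infty=(q_1\cdots q_n)^{-1}$.

Let $\A_\infty$ consist of the projective closures of the $H_j$ and the
hyperplane at infinity $H_\infty$. Its nonempty intersections are the
{\em edges}. An edge $X$ is {\em dense} if the members of $\A_\infty$
containing $X$ form an indecomposable central arrangement, and $q_X$
denotes the product of their monodromies. We are concerned with the
condition
\begin{equation}
\label{eq:cdo}
q_X\neq1\quad\mbox{for every dense edge }X\subset H_\infty.
\end{equation}

A chamber $C$ is contractible and closed in $\M$. With an orientation and a
nonzero section of $\calL|_C$, it defines a Borel--Moore class
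$[C]\in H^{BM}_\ell(\M,\calL)\simeq H^\ell(\M,\calL)$. Writing $\bch(\A)$
for the set of bounded chambers, one asks when
\begin{equation}
\label{eq:basis}
H^k(\M,\calL)=0\ \ (k\neq\ell),\qquad
H^\ell(\M,\calL)=\bigoplus_{C\in\bch(\A)}\bbC\cdot[C].
\end{equation}

\subsection{Earlier results and proofs}
\label{subsec:earlier}

Property (\ref{eq:basis}) is classical for generic $\calL$ (see
\cite{koh}), and it holds whenever $q_X\neq1$ for all dense edges of
$\A_\infty$ \cite{dt}. Cohen, Dimca and Orlik \cite{cdo} obtained its
vanishing part from (\ref{eq:cdo}) alone. Yoshinaga \cite{yos-basis} then
showed that (\ref{eq:cdo}) and (\ref{eq:basis}) are equivalent for
indecomposable line arrangements, and that both hold as soon as the bounded
chambers span $H^2$.

His proof starts from the twisted minimal complex of \cite{yos-lef}. That
complex requires a generic flag, Lefschetz's hyperplane section theorem and
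a description of the attaching maps of the cells. A block of its
differential is shown to be triangular, and the determinant of that block
is computed. For line arrangements the complex can also be obtained from an
explicit minimal stratification \cite{yos-str}. Bailet and Yoshinaga
\cite{by} proved triangularity in every dimension, and Sugawara \cite{sug}
applied it to integral local systems.

\subsection{Plan of the paper}
\label{subsec:plan}

In \S\ref{sec:band} we divide the complement of a line arrangement into
three parts, $\M=B\sqcup S\sqcup U$, where $B$ is the union of the bounded
chambers. In \S\ref{sec:type} we show that $S$ is a disjoint union of
homotopy circles and that $U$ is homotopy equivalent to the product of
$\bbC^*$ and a punctured line. The numbers $q_X^{-1}$ appear as the
monodromies along these circles and along $\bbC^*$.

In \S\ref{sec:main} we deduce Yoshinaga's theorem. The tools taken from
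outside are the Gysin sequence and the K\"unneth formula; no theorem on
arrangements is used. Higher dimensions are discussed in
\S\ref{sec:rem}, which the main proof does not need.

Several ingredients are borrowed. Removing the bounded chambers is a known
device when the line at infinity is generic, in which case the remainder
has the homotopy type of a punctured line; see for instance
\cite[\S3.2]{xy}. Bands are taken from \cite{yos-band}, and our sets $S$
and $U$ are modelled on the narrow and wide chambers of \cite{yos-basis}.
Cutting $\M$ by conditions on real and imaginary parts is a standard
technique \cite{sal, iy}. What we add is the choice of pieces and the
determination of their homotopy types. Unlike those of \cite{iy, yos-str},
our pieces $S$ and $U$ are not contractible, and under (\ref{eq:cdo}) their
twisted cohomology vanishes altogether. This is why we never need to know
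how they are attached.

\section{Chambers and bands}
\label{sec:band}

Until the end of \S\ref{sec:main} we take $\ell=2$. Let $m\geq2$ be the
number of directions of the lines of $\A$. The arrangement is
{\em decomposable} if it is a product of two arrangements of points in
suitable affine coordinates. Thus $\A$ is indecomposable exactly when
$m\geq3$.

\subsection{Bands and dense edges}

\begin{Def}
A {\em band} is an open strip $D\subset\bbR^2$ between two consecutive
parallel lines of $\A$. Let $V_D$ be the line through the origin parallel
to $D$, and let $X(D)\in H_\infty$ be its point at infinity.
\end{Def}

The line $H_\infty$ is dense, and a point is dense exactly when it lies on
at least three lines of $\A_\infty$. So the dense points of $H_\infty$ are
the points $X(D)$, and (\ref{eq:cdo}) says that $q_\infty\neq1$ and
$q_{X(D)}\neq1$ for every band $D$. By the definition of $q_\infty$,
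\begin{equation}
\label{eq:qD}
q_{X(D)}^{-1}=\prod_{H_j\nparallel D}q_j.
\end{equation}

\subsection{A partition of the complement}

\begin{Def}
Let $B\subset\M$ be the union of the bounded chambers, and put
$$
\M'=\M\setminus B,\qquad
S_D=(D+\ii V_D)\cap\M',\qquad
S=\bigcup_D S_D,\qquad
U=\M'\setminus S,
$$
where $D$ runs over the bands.
\end{Def}

The set $S_D$ is open in the real $3$-space $\bbR^2+\ii V_D$. It is closed
in $\M'$, because the boundary of $D+\ii V_D$ in that space consists of two
complexified lines of $\A$. The sets $S_D$ are pairwise disjoint. This is
clear for parallel bands. For nonparallel bands $D$ and $D'$, a common
point would be real, and its chamber would lie in the parallelogram
$D\cap D'$, hence in $B$. Thus $S$ is an orientable submanifold of
codimension one, closed in $\M'$.

\begin{Lemma}
\label{lem:U}
A point $x+\ii y\in\bbC^2$ lies in $U$ if and only if there is
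$u\in\bbR^2$ such that
\begin{equation}
\label{eq:u}
\alpha_j(x)\,a_j(u)>0\quad\mbox{for all $j$ with }a_j(y)=0.
\end{equation}
\end{Lemma}

\begin{proof}
Either condition puts the point in $\M$, so we assume it is there. The
inequality in (\ref{eq:u}) says that the half-line $x+\bbR_{\geq0}u$ moves
away from $H_j$.

Let $y\neq0$. One can move away from all lines parallel to $y$ at once
exactly when $x$ is not between two of them, that is, when $x$ is in no
band parallel to $y$. This is the assertion.

Let $y=0$. If $u$ exists, the chamber of $x$ contains a half-line parallel
to no line of $\A$. It is therefore neither bounded nor contained in a
band, and $x\in U$. Conversely, let $x\in U$. Its chamber is convex and
unbounded, so it contains a half-line $x+\bbR_{\geq0}v$. Then
$\alpha_j(x)a_j(v)>0$ for all $H_j\nparallel v$. Since $x$ is in no band,
some $u'$ satisfies $\alpha_j(x)a_j(u')>0$ for all $H_j\parallel v$. Take
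$u=u'+Tv$ with $T\gg0$.
\end{proof}

\section{Homotopy types of the pieces}
\label{sec:type}

For $Y\subset\M$ we abbreviate $H^k(Y,\calL|_Y)$ to $H^k(Y)$. Recall that a
rank one local system on a circle has no cohomology if its monodromy is not
$1$, and has $H^0\simeq H^1\simeq\bbC$ otherwise.

\subsection{The pieces along bands}

\begin{Prop}
\label{prop:S}
The set $S_D$ deformation retracts onto a circle along which $\calL$ has
monodromy $q_{X(D)}^{-1}$.
\end{Prop}

\begin{proof}
Choose real affine coordinates $(s,w)$ with $D=\{0<s<1\}$, so that
$D+\ii V_D=(0,1)\times\bbC$. The complexified lines parallel to $D$ miss
this set. The other lines are graphs $w=f_j(s)$ of real affine functions.
Put $f=\min_j f_j$ and $g=\max_j f_j$. A real point of $D$ with
$f(s)\leq w\leq g(s)$ lies on a graph or between two graphs, and in the
latter case its chamber is bounded. Any other real point of $D$ lies on a
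vertical half-line missing all the lines. Hence
$$
S_D=\{(s,w)\mid 0<s<1,\ w\in\bbC\setminus[f(s),g(s)]\}.
$$
Fix $R>\max_{[0,1]}(g-f)$. Moving $w$ radially with centre $f(s)$ retracts
$S_D$ onto the cylinder $|w-f(s)|=R$, which retracts onto its circle
$s=1/2$. Along this circle $\alpha_j$ winds once if $H_j\nparallel D$ and
is constant otherwise. Now use (\ref{eq:qD}).
\end{proof}

\subsection{The open piece}

We compare $U$ with the complement of $m$ concurrent lines,
$$
N=\bbC^2\setminus\{a_1\cdots a_n=0\}.
$$
Let $\calL_0$ be the local system on $N$ defined like $\calL$, with the
winding numbers of the $a_j$ in place of those of the $\alpha_j$. The
comparison uses a standard fact.

\begin{Lemma}
\label{lem:convex}
Let $\Gamma\subset\bbR^a\times\bbR^b$ be open, and suppose that the
projection $p:\Gamma\to\bbR^a$ has convex fibres. Then
$p:\Gamma\to p(\Gamma)$ is a homotopy equivalence.
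\end{Lemma}

\begin{proof}
As $\Gamma$ is open, $p$ has a constant section near each point of
$p(\Gamma)$. By convexity, a partition of unity combines these into a
global section, and $\Gamma$ retracts onto that section along segments in
the fibres.
\end{proof}

\begin{Prop}
\label{prop:U}
There is a homotopy equivalence $U\simeq N$ under which $\calL$ corresponds
to $\calL_0$. Consequently:
\begin{itemize}
\item[(1)] if $q_\infty\neq1$, then $H^*(U)=0$;
\item[(2)] if $q_\infty=1$ and $m\geq3$, then $H^2(U)\neq0$.
\end{itemize}
\end{Prop}

\begin{proof}
Let $\Gamma\subset(\bbR^2)^3$ be the set of triples $(x,u,y)$ satisfying
(\ref{eq:u}). It is open, being the intersection over $j$ of the sets
$\{a_j(y)\neq0\}\cup\{\alpha_j(x)a_j(u)>0\}$. Consider the projections
$$
U\stackrel{p}{\longleftarrow}\Gamma\stackrel{p_0}{\longrightarrow}N,
\qquad p(x,u,y)=x+\ii y,\quad p_0(x,u,y)=u+\ii y.
$$
The image of $p$ is $U$ by Lemma \ref{lem:U}. The image of $p_0$ is $N$,
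since for $u+\ii y\in N$ we may take $x=Tu$ with $T\gg0$. Condition
(\ref{eq:u}) is convex in $u$ for fixed $(x,y)$, and convex in $x$ for
fixed $(u,y)$. So both maps are homotopy equivalences by
Lemma \ref{lem:convex}.

The functions $\alpha_j\circ p$ and $a_j\circ p_0$ have the same imaginary
part $a_j(y)$, and where it vanishes their real parts are nonzero and of
the same sign. The linear homotopy between them therefore avoids $0$. They
have equal winding numbers along every loop, so
$p^*\calL\simeq p_0^*\calL_0$.

Scalar multiplication identifies $N$ with $\bbC^*\times P$, where
$P=N\cap\{a_1=1\}$ is a complex line with $m-1$ punctures. Each $a_j$ winds
once along the factor $\bbC^*$, so the monodromy there is
$q_1\cdots q_n=q_\infty^{-1}$. A rank one local system on a product is the
external product of its restrictions to the factors, so the K\"unneth
formula gives
$$
H^*(U)\simeq H^*(\bbC^*,\calL_0)\otimes H^*(P,\calL_0).
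$$
This proves (1). It also proves (2), because
$\dim H^1(P,\calL_0)\geq-\chi(P)=m-2$.
\end{proof}

\section{The main theorem}
\label{sec:main}

Let $Y$ be an oriented manifold, and let $Z$ be an oriented submanifold of
codimension $c$ which is closed as a subset. For any local system on $Y$
there is the exact Gysin sequence
$$
\cdots\to H^{k-c}(Z)\to H^k(Y)\to H^k(Y\setminus Z)\to
H^{k-c+1}(Z)\to\cdots.
$$
It is Poincar\'e dual to the Borel--Moore homology sequence of
$Z\subset Y$, and its first map is the push-forward of Borel--Moore classes
\cite[Chapter V]{bre}. We apply it to $B\subset\M$ and to $S\subset\M'$.

\begin{Thm}[Yoshinaga {\cite[Theorem 4.1]{yos-basis}}]
\label{thm:main}
For an indecomposable arrangement $\A$ of lines in $\bbR^2$ and a rank one
local system $\calL$ on $\M$, these three conditions are equivalent.
\begin{itemize}
\item[(i)] Every dense edge $X\subset H_\infty$ has $q_X\neq1$.
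\item[(ii)] $H^0(\M,\calL)=H^1(\M,\calL)=0$, and the classes $[C]$,
$C\in\bch(\A)$, are a basis of $H^2(\M,\calL)$.
\item[(iii)] The classes $[C]$, $C\in\bch(\A)$, span $H^2(\M,\calL)$.
\end{itemize}
\end{Thm}

\begin{proof}
The two sequences are
\begin{gather}
\cdots\to H^{k-2}(B)\to H^k(\M)\to H^k(\M')\to H^{k-1}(B)\to\cdots,
\label{eq:B}\\
\cdots\to H^{k-1}(S)\to H^k(\M')\to H^k(U)\to H^k(S)\to\cdots.
\label{eq:S}
\end{gather}
The cohomology of $B$ sits in degree $0$. It has one basis vector for each
bounded chamber $C$, and (\ref{eq:B}) sends this vector to
$[C]\in H^2(\M)$.

(i)$\Rightarrow$(ii): Propositions \ref{prop:S} and \ref{prop:U}(1) give
$H^*(S)=0$ and $H^*(U)=0$. Then $H^*(\M')=0$ by (\ref{eq:S}). By
(\ref{eq:B}), the map $H^{k-2}(B)\to H^k(\M)$ is an isomorphism for every
$k$.

(ii)$\Rightarrow$(iii): A basis spans.

(iii)$\Rightarrow$(i): Since $H^0(B)\to H^2(\M)$ is onto and $H^1(B)=0$,
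we get $H^2(\M')=0$ from (\ref{eq:B}). Also $H^2(S)=0$ by
Proposition \ref{prop:S}. Hence (\ref{eq:S}) shows that
$$
H^2(U)=0\qquad\mbox{and}\qquad H^1(U)\to H^1(S)\mbox{ is onto}.
$$
As $m\geq3$, the first statement forces $q_\infty\neq1$ by
Proposition \ref{prop:U}(2). Then $H^1(U)=0$ by
Proposition \ref{prop:U}(1), and the second statement gives $H^1(S)=0$.
By Proposition \ref{prop:S}, $q_{X(D)}\neq1$ for every band $D$.
\end{proof}

\begin{Rem}
Indecomposability entered only through $\chi(P)<0$, in the last
implication. So (i)$\Rightarrow$(ii) holds for $m=2$ as well. An example in
\cite[\S4]{yos-basis} shows that (iii)$\Rightarrow$(i) can fail for $m=2$.
\end{Rem}

\begin{Rem}
Suppose only that $q_\infty\neq1$, and let $r$ be the number of bands with
$q_{X(D)}=1$. Then $H^k(\M')\simeq H^{k-1}(S)$, and (\ref{eq:B}) becomes
$$
0\to H^1(\M)\to\bbC^r\to\bbC^{\bch(\A)}\to H^2(\M)\to\bbC^r\to0.
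$$
So the bounded chambers span a subspace of codimension exactly $r$. The
left half of the sequence should be compared with the description of $H^1$
by resonant bands in \cite{yos-band}.
\end{Rem}

\section{Remarks on higher dimensions}
\label{sec:rem}

The argument for $U$ extends to every $\ell$. It gives the next statement,
which was conjectured in \cite[\S5]{yos-basis} and can also be deduced from
the triangularity theorem of \cite{by}. The filtration below plays the part
of the ordering of chambers used there.

\begin{Thm}
\label{thm:high}
For an essential arrangement in $\bbR^\ell$, condition (\ref{eq:cdo})
implies (\ref{eq:basis}).
\end{Thm}

\begin{proof}
For $z=x+\ii y\in\M$, let $V(z)$ be the linear span of the cone
$$
K(z)=\{u\in\bbR^\ell\mid
\alpha_j(x)a_j(u)\geq0\mbox{ for all $j$ with }a_j(y)=0\}.
$$
Only finitely many cones occur. We have $y\in K(z)$, and
$K(z')\supset K(z)$ for $z'$ near $z$. Hence $\M_k=\{\dim V(z)\leq k\}$ is
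closed in $\M$, the space $V(z)$ is locally constant on
$\M_k\setminus\M_{k-1}$, and $\M_0$ is the union of the bounded chambers.
By the Borel--Moore sequences of this filtration, it suffices to show that
each nonempty set $\{V(z)=V\}$ with $V\neq0$ has no twisted Borel--Moore
homology.

Put $J=\{j\mid a_j|_V=0\}$. For each chamber $D$ of $\{H_j\}_{j\in J}$
whose recession cone is $V$, let $\Gamma_D$ be the set of
$(x,u,y)\in D\times V\times V$ such that $\alpha_j(x)a_j(u)>0$ for all
$j\notin J$ with $a_j(y)=0$. Define $p$ and $p_0$ as before. We claim that
$\{V(z)=V\}$ is the disjoint union of the sets $p(\Gamma_D)$. If
$(x,u,y)\in\Gamma_D$, then $z\in\M$, and $K(z)$ lies in the recession cone
$V$ of $D$ and contains a neighbourhood of $u$ in $V$. Conversely, let
$V(z)=V$. Then $y\in V$, so $x$ lies in a chamber $D$ of
$\{H_j\}_{j\in J}$. A relative interior point $u$ of $K(z)$ satisfies the
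required strict inequalities. For $u'$ in the recession cone of $D$ and
small $\varepsilon>0$, we have $u+\varepsilon u'\in K(z)\subset V$. So that
recession cone is $V$, and the claim follows.

Each $p(\Gamma_D)$ is open in $\bbR^\ell+\ii V$, so by Poincar\'e duality
it remains to prove $H^*(p(\Gamma_D))=0$. Taking $x=x_0+Tu$ with
$x_0\in D$ shows that
$$
p_0(\Gamma_D)=N_V:=(V\otimes\bbC)\setminus\bigcup_{j\notin J}\{a_j=0\}.
$$
The $\alpha_j$ with $j\in J$ are real and nonzero on $p(\Gamma_D)$, so they
do not wind, and some $j\notin J$ exists because $\A$ is essential. The
proof of Proposition \ref{prop:U} now gives $p(\Gamma_D)\simeq N_V$, and
splits off from $N_V$ a factor $\bbC^*$ with monodromy
$\prod_{j\notin J}q_j=q_X^{-1}$. Here $X\subset H_\infty$ is the edge
defined by $V=\bigcap_{j\in J}\ker a_j$.

Finally, the hyperplanes through $X$ form the cone over the arrangement
$\{H_j/V\}_{j\in J}$, which has the bounded chamber $D/V$. The cone over a
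real arrangement with a bounded chamber is indecomposable
(\cite[\S3.3]{ot} together with \cite{zas}). So $X$ is dense, $q_X\neq1$,
and the K\"unneth formula completes the proof.
\end{proof}

The converse does not extend to $\ell=3$.

\begin{Example}
Take the indecomposable arrangement defined by
$$
x_1,\quad x_1-x_3,\quad x_2,\quad x_2-x_3,\quad x_3,\quad x_3-1,
$$
with monodromies $2,2,\frac12,\frac12,3,3$ in this order. The only edge
$X\subset H_\infty$ with $q_X=1$ is the one defined by $V=\{x_3=0\}$. This
line lies on three planes of $\A_\infty$, so it is dense and
(\ref{eq:cdo}) fails. But $N_V=(\bbC^*)^2$ has monodromies $4$ and
$\frac14$ along its factors, so its twisted cohomology still vanishes. The
proof of Theorem \ref{thm:high} therefore yields (\ref{eq:basis}).
\end{Example}

\end{document}
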